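# A short proof that rigid solvable groups have finite Krull dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Myasnikov and Romanovskiy proved that the coordinate group of an irreducible algebraic set in $A^m$, for a finitely generated $n$-rigid group $A$, is again $n$-rigid. They showed that its ranks exceed those of $A$ by at most $m$, and deduced that $A^m$ has Krull dimension at most $(m+1)^n$. We give a short proof of these statements that works for every rigid group. The rank estimate comes from one explicit cocycle that vanishes on the coefficients. Neither the Magnus embedding nor equational Noetherianity is used.

## 1. The theorem

### Definitions

Modules are left modules, written additively, and $[x,y]=xyx^{-1}y^{-1}$. A module is *torsion-free* if $ut=0$ implies $u=0$ or $t=0$.

A group $A$ is *$n$-rigid*, where $n\ge1$, if it has a series of normal subgroups
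$$A=A_1>A_2>\dots>A_{n+1}=1$$
in which each factor $T_i(A)=A_i/A_{i+1}$ is abelian and is torsion-free as a module over $R_i(A)=\mathbb Z[A/A_i]$, acting by conjugation. Free solvable groups are examples. We write $r_i(A)$ for the rank of $T_i(A)$ over $R_i(A)$ (see §2), and $r(A)=(r_1(A),\dots,r_n(A))$.

The series is unique, so this notation is unambiguous. Indeed, if $x$ lies in an abelian normal subgroup and $t\in A_n$ is nontrivial, then $[x,[x,t]]=1$. This says $(\bar x-1)^2t=0$, so $x\in A_n$. Thus $A_n$ is the largest abelian normal subgroup, and the same argument applies to $A/A_n$.

A *word* is an element of $A[X]=A*F(x_1,\dots,x_m)$, and it defines a function $A^m\to A$. An *algebraic set* is the solution set in $A^m$ of a system of equations $w=1$, where each $w$ is a word. The closed sets of the *Zariski topology* are the intersections of finite unions of algebraic sets.

A nonempty set is *irreducible* if any finitely many of its nonempty relatively open subsets have a common point. An irreducible set contained in a finite union of algebraic sets lies in one of them. Hence every irreducible closed set is an intersection of algebraic sets, and so is algebraic. The *Krull dimension* of an algebraic set is the supremum of the lengths $k$ of chains $S_0\subsetneq\dots\subsetneq S_k$ of its irreducible closed subsets.

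The *coordinate group* $\Gamma(S)$ of a nonempty algebraic set $S$ is the group of functions $S\to A$ defined by words. It is generated by the constants, which we identify with $A$, and the coordinates $x_1,\dots,x_m$.

### Statement

**Theorem.** *Let $A$ be an $n$-rigid group. To each irreducible algebraic set $S\subseteq A^m$ one can assign a vector $\alpha(S)\in\{0,1,\dots,m\}^n$ so that the following hold.*

1. *$\Gamma(S)$ is $n$-rigid and $r(\Gamma(S))=r(A)+\alpha(S)$.*
2. *If $P\subsetneq S$ are irreducible algebraic sets, then $\alpha(P)<\alpha(S)$ in the left lexicographic order.*
3. *Every algebraic subset of $A^m$, including $A^m$ itself, has Krull dimension less than $(m+1)^n$.*

*If $A$ is finitely generated, then all $r_i(A)$ are finite. In that case $\alpha(S)=r(\Gamma(S))-r(A)$ and $0\le r_i(\Gamma(S))-r_i(A)\le m$.*

### Previous work

Remeslennikov and Timoshenko [RT] studied dimension in the metabelian case. The theorem above is due to Myasnikov and Romanovskiy. For finitely generated $A$ it is [MR, Theorems 7.1 and 7.2], in the numbering of the 2008 arXiv version. They also indicate how to treat infinite ranks [MR, Remark 6.3], and Romanovskii later proved that all rigid groups are equationally Noetherian [R1]. We therefore claim no novelty for the infinitely generated case. The subsequent theory is surveyed in [R2].

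The simplest earlier proof known to us is that of [MR]. It has three substantial ingredients.

* **Matrix splittings.** The bound on ranks uses Magnus's embedding theorem [M] and the Remeslennikov–Sokolov description of its image [RS]. From these one constructs a matrix splitting of $\Gamma(S)$, restricts it to a splitting of $A$, and computes and compares the ranks of the two splitting modules.
* **Equational Noetherianity.** The group $A$ is embedded in an iterated wreath product, which is equationally Noetherian by a theorem of Gupta and Romanovskii [GR]. The general theory of coordinate groups [BMR] then shows that $A$ discriminates $\Gamma(S)$. The rigid series of $\Gamma(S)$ is built from centralizers by induction on $n$.
* **The Kropholler–Linnell–Moody theorem** [KLM], which is used to define the ranks.

### What is new

Our contribution is the proof, which uses none of these three ingredients.

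The main change is to factor out the submodule generated by the coefficients *before* estimating the rank. What remains is an abelian normal subgroup that meets the coefficient group trivially. An explicit formula embeds any such subgroup in an $m$-generated module (Lemma 1). This replaces the whole theory of splittings. In addition, we read off the rigid series of $\Gamma(S)$ pointwise, all terms at once.

We keep from [MR] the invariant $\alpha$, its lexicographic comparison, the commutator test for membership in $A_i$, and the idea of specializing a linear relation to $A$.

The only outside results we use are two textbook facts.

* **Solvable groups satisfy Følner's condition** [F]. If $B$ is solvable and $U\subseteq B$ is finite, then there is a finite nonempty $F\subseteq B$ with $|FU|<2|F|$.
* **Ore localization** [GW, Chapters 6 and 10]. Let $R$ be a domain with $Ru\cap Rv\ne0$ for all nonzero $u,v$. Then $R$ has a division ring $K$ of left fractions, the functor $K\otimes_R-$ is exact, and every torsion-free module $M$ embeds in $K\otimes_RM$.

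## 2. Two lemmas

The first lemma holds for arbitrary groups.

**Lemma 1.** *Let a group $G$ be generated by a subgroup $A$ and elements $x_1,\dots,x_m$. Let $C$ be an abelian normal subgroup of $G$ with $A\cap C=1$. Then the $\mathbb Z[G/C]$-module $C$ embeds in a module generated by $m$ elements.*

*Proof.* Choose a representative $s$ of each double coset $CgA$. Every element of $G$ has the form $csa$ with $c\in C$ and $a\in A$. The element $c$ is unique, because $csa=c'sa'$ implies $s^{-1}c'^{-1}cs\in C\cap A=1$. Put $\pi(csa)=c$. Writing the values of $\pi$ additively, we have
$$\pi(cha)=c+\pi(h)\qquad(c\in C,\ h\in G,\ a\in A).\tag{1}$$

Let $W$ be the additive group of all functions $G\to C$ that are constant on cosets of $C$. It is a $\mathbb Z[G/C]$-module under $(gf)(h)=f(hg)$. For $g\in G$ define
$$D_g(h)=\pi(hg)-\pi(h).$$
By (1), $D_g\in W$. For $g,g'\in G$, $a\in A$ and $c\in C$ we have
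$$D_{gg'}=D_g+gD_{g'},\qquad D_a=0,\qquad D_c(h)=hch^{-1}.$$
The first identity is a telescoping sum. The other two follow from (1), since $hc=(hch^{-1})h$.

The first identity also gives $D_{g^{-1}}=-g^{-1}D_g$. The first two identities therefore show that every $D_g$ lies in the submodule generated by $D_{x_1},\dots,D_{x_m}$. The third shows that $c\mapsto D_c$ is additive, that $D_{gcg^{-1}}=gD_c$, and that $D_c(1)=c$. So $c\mapsto D_c$ embeds $C$ in that submodule. ∎

The cocycle $D$ is the one underlying the Kaloujnine–Krasner embedding [KK], with the transversal chosen so that $D$ vanishes on $A$.

The second lemma serves only to define ranks. Its counting argument is Tamari's; see [BK, Theorem A.1].

**Lemma 2.** *If $B$ is solvable and $R=\mathbb ZB$ has a nonzero torsion-free module, then $R$ is a domain and $Ru\cap Rv\neq0$ for all nonzero $u,v\in R$.*

*Proof.* Let $u,v\ne0$, and let $t\ne0$ be an element of the module. Then $u(vt)\ne0$, so $uv\neq 0$.

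Let $U$ be the union of the supports of $u$ and $v$, and choose a finite $F$ with $|FU|<2|F|$. For $y,z\in R$ supported on $F$, the equation $yu=zv$ is a homogeneous integer linear system with $2|F|$ unknowns and at most $|FU|$ equations. It has an integer solution $(y,z)\ne(0,0)$. Since $R$ is a domain, $yu=zv\ne0$. ∎

Lemma 2 applies to each ring $R=R_i(A)$ of a rigid group. For an $R$-module $M$, put $\operatorname{rk}M=\dim_K(K\otimes_RM)$. This is the cardinality of any maximal $R$-linearly independent subset of $M$. Rank is additive in short exact sequences. A nonzero torsion-free module has positive rank, and a submodule of an $m$-generated module has rank at most $m$.

## 3. Proof of the theorem

Let $S\subseteq A^m$ be an irreducible algebraic set, and put
$$G=\Gamma(S),\qquad G_i=\{f\in G: f(S)\subseteq A_i\}.$$
The $G_i$ are normal in $G$, the factors $T_i(G)=G_i/G_{i+1}$ are abelian, and $G_i\cap A=A_i$. In particular, $G=G_1>\dots>G_{n+1}=1$. Writing $R_i(G)=\mathbb Z[G/G_i]$, we have inclusions $T_i(A)\subseteq T_i(G)$ and $R_i(A)\subseteq R_i(G)$.

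Evaluation at a point $p\in S$ induces a ring homomorphism and an additive map,
$$R_i(G)\to R_i(A),\quad u\mapsto u(p),\qquad\qquad T_i(G)\to T_i(A),\quad t\mapsto t(p).$$
They satisfy $(ut)(p)=u(p)t(p)$, and $t(p)=t$ for $t\in T_i(A)$.

### Step 1. Rigidity

**Claim.** *Each nonzero element of $T_i(G)$ or of $R_i(G)$ has nonzero value at every point of some nonempty open subset of $S$.*

For $f\in G$ let $U_i(f)=\{p\in S:f(p)\notin A_i\}$. This set is nonempty exactly when $f\notin G_i$. For $i=n+1$ it is open by definition. For $i\le n$, fix $a\in A_i\setminus A_{i+1}$. For $x\in A$, the class of $[x,a]$ in $T_i(A)$ is $(\bar x-1)\bar a$, which is zero exactly when $x\in A_i$. Hence $U_i(f)=U_{i+1}([f,a])$, and by downward induction on $i$ all these sets are open.

A nonzero element $fG_{i+1}$ of $T_i(G)$ is nonzero on $U_{i+1}(f)$. A nonzero element of $R_i(G)$ is a combination of distinct cosets $f_1G_i,\dots,f_kG_i$ with nonzero integer coefficients. These cosets have distinct values at every point of the open set $\bigcap_{j\ne l}U_i(f_j^{-1}f_l)$, which is nonempty because $S$ is irreducible. This proves the claim.

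Now let $u\in R_i(G)$ and $t\in T_i(G)$ be nonzero. By the claim and irreducibility, there is a point $p$ with $u(p)\ne0$ and $t(p)\ne0$. Then $(ut)(p)=u(p)t(p)\ne0$, so $ut\ne0$. Thus $G$ is $n$-rigid.

### Step 2. The ranks

Let $M_i(G)$ be the $R_i(G)$-submodule of $T_i(G)$ generated by $T_i(A)$, and define
$$\alpha_i(S)=\operatorname{rk}\bigl(T_i(G)/M_i(G)\bigr).$$

Fix a maximal $R_i(A)$-independent subset $E_i$ of $T_i(A)$. It remains independent over $R_i(G)$. Otherwise we could evaluate a nontrivial relation at a point where one of its coefficients is nonzero, and obtain a nontrivial relation over $R_i(A)$. By maximality, for each $t\in T_i(A)$ there is a nonzero $u\in R_i(A)$ with $ut\in R_i(A)E_i$. So, if $K$ is the division ring of fractions of $R_i(G)$,
$$E_i\text{ is a basis of }K\otimes_{R_i(G)} M_i(G).\tag{2}$$
Hence $\operatorname{rk}M_i(G)=r_i(A)$, and $r_i(G)=r_i(A)+\alpha_i(S)$. This proves assertion 1.

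To bound $\alpha_i(S)$, write $M_i(G)=L/G_{i+1}$. Then $L$ is normal in $G$, and $G/L$ is generated by the images of $A$ and of $x_1,\dots,x_m$. Its abelian normal subgroup
$$C=G_i/L\cong T_i(G)/M_i(G)$$
has quotient $G/G_i$. It meets the image of $A$ trivially, because $A\cap G_i=A_i\subseteq L$. By Lemma 1, $C$ embeds in an $m$-generated $R_i(G)$-module. Therefore $\alpha_i(S)\le m$.

If $A$ is generated by $d<\infty$ elements, apply Lemma 1 to the group $A/A_{i+1}$, its trivial subgroup, and $C=T_i(A)$. This gives $r_i(A)\le d$, which proves the final assertion of the theorem.

### Step 3. Strict monotonicity

Let $P\subsetneq S$ be an irreducible algebraic set, and let $H=\Gamma(P)$. Restriction of functions is a surjective homomorphism $G\to H$ that fixes $A$ and maps each $G_j$ into $H_j$. It is not injective, since some equation defining $P$ fails at a point of $S$.

Let $i\in\{1,\dots,n\}$ be least such that the induced surjection $G/G_{i+1}\to H/H_{i+1}$ is not injective. For $j\le i$, the map $G/G_j\to H/H_j$ is an isomorphism, so $G_j$ is the full preimage of $H_j$. For these $j$ we may identify $R_j(G)$ with $R_j(H)$, and restriction gives a surjective module map
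$$T_j(G)\to T_j(H)$$
that fixes $T_j(A)$ and therefore takes $M_j(G)$ onto $M_j(H)$.

For $j<i$ this map is bijective, so $\alpha_j(S)=\alpha_j(P)$.

For $j=i$ it has a nonzero kernel $N$, and $\operatorname{rk}N\ge1$ because $T_i(G)$ is torsion-free. By (2), applied to both $G$ and $H$, the map is injective on the torsion-free module $M_i(G)$. We obtain an exact sequence
$$0\to N\to T_i(G)/M_i(G)\to T_i(H)/M_i(H)\to0.$$
Hence $\alpha_i(S)=\alpha_i(P)+\operatorname{rk}N>\alpha_i(P)$. This proves assertion 2.

Finally, $\alpha$ takes at most $(m+1)^n$ values. By assertion 2, a strict chain of irreducible closed subsets of $A^m$ has at most $(m+1)^n$ members. This proves assertion 3. ∎

## 4. The formulation with prime ideals

Krull dimension is also defined algebraically in [MR]. A normal subgroup $\mathfrak p$ of a group $G\ge A$ is a *prime ideal* if $\mathfrak p\cap A=1$ and every finite subset of $G/\mathfrak p$ is mapped injectively by some homomorphism $G/\mathfrak p\to A$ that fixes $A$. The bound holds in this form too, again without any Noetherian hypothesis.

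**Corollary.** *If $A$ is $n$-rigid and $G$ is generated by $A$ and $m$ further elements, then every strict chain of prime ideals of $G$ has at most $(m+1)^n$ members.*

*Proof.* Taking preimages, we may assume $G=A[X]$. Let $\mathfrak p$ be prime, and let $V(\mathfrak p)\subseteq A^m$ be its solution set. The homomorphisms $A[X]/\mathfrak p\to A$ fixing $A$ are the evaluations at points of $V(\mathfrak p)$. So for any finitely many words outside $\mathfrak p$, there is a point of $V(\mathfrak p)$ at which none of them equals $1$.

It follows that $\mathfrak p$ is exactly the set of words equal to $1$ throughout $V(\mathfrak p)$. It also follows that $V(\mathfrak p)$ is irreducible, since the sets $\{p:w(p)\ne1\}$ form a subbasis of open sets. Thus $V$ turns a strict chain of prime ideals into a strict chain of irreducible algebraic sets, and the theorem applies. ∎
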